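# A short proof of Borodin's formula for observables of the stochastic IRF model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Borodin proved that certain averages in the stochastic interaction-round-a-face (IRF) model in a quadrant equal a contour integral that does not depend on the dynamic parameter. We give a short, self-contained proof: both sides satisfy four elementary rules, and these rules have at most one solution. The proof covers arbitrary complex spins and inhomogeneities and coinciding observation points. It also extends the formula from points on one row to points on any down-right path.

## 1. Introduction

**Known results.** The formula is Theorem 1.1 of Borodin [1], restated there as Theorem 10.1 and Remark 10.2. His proof constructs symmetric elliptic functions from representations of the elliptic quantum group $E_{\tau,\eta}(sl_2)$. It establishes their Cauchy identities, symmetrization formulas and orthogonality, identifies them with probabilities in the model, and expands the integral in this basis. I know of no other proof of the full theorem. Aggarwal [2] extended the formula to fused models, using the results of [1] as input.

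Borodin and Corwin [4] gave a second proof, by Markov duality, for the degeneration to the dynamic ASEP with pairwise distinct observation points. Further dualities for dynamic models were found by Groenevelt and Wagenaar [9] and by Kuan and Zhou [10].

The non-dynamic limit of the formula is due to Borodin and Petrov [7], with other proofs in [3, 12]. For non-dynamic models, including colored ones, Bufetov and Korotkikh [8] computed $q$-moments along down-right paths by induction on the domain. Their tool is a multi-point local relation. It generalizes the four point relation of Borodin and Gorin [6], whose higher spin version appears in Lin [11].

**What is new.** We prove the full theorem from two observations about the dynamic model.

1. Borodin's observable satisfies the four point relation of the non-dynamic model, with the same coefficients (Lemma 3).
2. Coinciding observation points can be separated by an identity that holds in every configuration (Lemma 2). No multi-point local relation is therefore needed.

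The only average we compute is over a single Bernoulli step. We use no Yang–Baxter equation, symmetric functions or dual process, and we do not assume the non-dynamic formula or any other cited result. The extension of the dynamic formula to down-right paths also appears to be new.

The idea of removing one corner of the domain at a time comes from [8]. Checking a one-body equation and a two-body relation on a contour integral, the latter by antisymmetry, is the Bethe ansatz technique used in [4, 5].

## 2. The model and the theorem

Let $f(s)=\sin\pi s$. Fix complex parameters $\eta$, $\lambda_0$, $(z_x,\Lambda_x)_{x\ge1}$ and $(w_y)_{y\ge1}$. We assume that the denominators of the weights below, and the normalization $(\gamma;q)_n$ in the theorem, are nonzero.

### Heights and weights

A *face* $p=(x,y)\in\mathbb Z_{\ge0}^2$ stands for the square $[x,x+1]\times[y,y+1]$. Write
$$p^\downarrow=(x,y-1),\qquad p^\leftarrow=(x-1,y),\qquad p^\swarrow=(x-1,y-1).$$
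A configuration is described by an integer height function $H$ on faces, with $H(x,0)=0$ and $H(0,y)=y$. In the notation of [1], $H(x,y)=\mathfrak h(x+1,y)$. The *filling* of a face is
$$\mathcal F(p)=\lambda_0-2\eta\bigl(2H(p)-y+\Lambda_1+\dots+\Lambda_x\bigr).$$

For $x,y\ge1$, the value $H(p)$ is chosen once the heights at $p^\downarrow,p^\leftarrow,p^\swarrow$ are known. Put
$$k=H(p^\swarrow)-H(p^\downarrow),\qquad \delta=H(p^\leftarrow)-H(p^\swarrow),\qquad \delta'=H(p)-H(p^\downarrow).$$
In terms of paths, $k$ paths enter the vertex $(x,y)$ from below, $\delta\in\{0,1\}$ enter from the left, and $\delta'\in\{0,1\}$ leave to the right. With $\lambda=\mathcal F(p^\leftarrow)$ and $(z,\Lambda,w)=(z_x,\Lambda_x,w_y)$, the choice of $\delta'$ has weight $W_{\delta\delta'}$, where
$$
\begin{aligned}
W_{00}&=\frac{f(z-w+(\Lambda+1-2k)\eta)\,f(\lambda-2(\Lambda+1-k)\eta)}{f(z-w+(\Lambda+1)\eta)\,f(\lambda-2(\Lambda+1-2k)\eta)},\\
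W_{10}&=\frac{f(-\lambda+z-w+(\Lambda-1-2k)\eta)\,f(2(k-\Lambda)\eta)}{f(z-w+(\Lambda+1)\eta)\,f(\lambda-2(\Lambda-1-2k)\eta)},\\
W_{01}&=\frac{f(\lambda+z-w-(\Lambda+1-2k)\eta)\,f(2k\eta)}{f(z-w+(\Lambda+1)\eta)\,f(\lambda-2(\Lambda+1-2k)\eta)},\\
W_{11}&=\frac{f(z-w+(-\Lambda+1+2k)\eta)\,f(\lambda+2(k+1)\eta)}{f(z-w+(\Lambda+1)\eta)\,f(\lambda-2(\Lambda-1-2k)\eta)}.
\end{aligned}
$$
These are the weights [1, (1.1)]. Steps of weight zero are never taken.

The four weights have a common form. Note that $\mathcal F(p^\downarrow)=\lambda-2(\Lambda+1-2\delta-2k)\eta$, and set
$$
\zeta=z-w+(\Lambda+1)\eta,\qquad
(\mu,\kappa)=\begin{cases}(\mathcal F(p^\downarrow),\ 2k\eta),&\delta=0,\\ (-\mathcal F(p^\downarrow),\ 2(\Lambda-k)\eta),&\delta=1.\end{cases}
$$
Since $f$ is odd, substitution gives
$$
W_{\delta,\delta}=\frac{f(\zeta-\kappa)f(\mu-\kappa)}{f(\zeta)f(\mu)},\qquad
W_{\delta,1-\delta}=\frac{f(\kappa)f(\zeta+\mu-\kappa)}{f(\zeta)f(\mu)}.\tag{1}
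$$
These two numbers add up to $1$, because $2f(s)f(t)=\cos\pi(s-t)-\cos\pi(s+t)$.

A *diagram* is a finite set of faces closed under moving down or left in the quadrant. The expectation $\mathbb E$ of a function of the heights in a diagram is its sum over the configurations on that diagram, each weighted by the product of its $W$'s. Since the weights at each step add up to $1$, enlarging the diagram does not change the result. As in [1], the weights need not be positive.

### Observables

Write $q^s=e^{-4\pi\mathrm i\eta s}$, and put
$$\gamma=e^{2\pi\mathrm i\lambda_0},\qquad \sigma_x=q^{-\Lambda_x},\qquad c_x=e^{-2\pi\mathrm i(z_x+(\Lambda_x+1)\eta)},\qquad u_y=e^{-2\pi\mathrm i w_y}.$$
The assumption $f(\zeta)\ne0$ says that $u_y\neq c_x$.

To a face $p=(x,y)$ attach the two numbers
$$a_p=\gamma q^{H(p)},\qquad b_p=\sigma_1\cdots\sigma_x\,q^{\,y-H(p)}.$$
Their ratio is $a_p/b_p=e^{2\pi\mathrm i\mathcal F(p)}$. Their sum $\mathcal O(p)=a_p+b_p$ is Borodin's observable. We will use the following fact twice.

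> $(\ast)$ On passing from $p^\downarrow$ to $p$, one of the numbers $a,b$ is multiplied by $q$ and the other is unchanged. The one multiplied by $q$ is $a$ if the height increases, and $b$ otherwise.

Define
$$Z_p(t)=\gamma^{-1}(a_p-\gamma t)(b_p-\gamma t)=\sigma_1\cdots\sigma_x\,q^y+\gamma t^2-t\,\mathcal O(p)\tag{2}$$
and
$$G_p(v)=\prod_{r=1}^{x}\frac{1-\sigma_rc_rv}{1-c_rv}\ \prod_{r=1}^{y}\frac{1-qu_rv}{1-u_rv}.$$
Call a tuple of faces $p_i=(x_i,y_i)$, $1\le i\le n$, *ordered* if
$$x_1\ge\dots\ge x_n\ge0\qquad\text{and}\qquad 0\le y_1\le\dots\le y_n.$$
Repetitions are allowed.

Let $\Delta$ be a union of small disjoint closed discs centered at the points of the set $\{u_1^{-1},\dots,u_{y_n}^{-1}\}$. We require that $\Delta$ avoid $0,c_1^{-1},\dots,c_{x_1}^{-1}$ and that $\Delta\cap q\Delta=\varnothing$. Let $\Gamma$ be its positively oriented boundary. Such a $\Delta$ exists when $u_r\ne qu_s$ for all $r,s\le y_n$. The remaining parameter values are treated in Section 6.

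**Theorem.** *For every ordered tuple $(p_1,\dots,p_n)$,*
$$
\frac{1}{(\gamma;q)_n}\,\mathbb E\prod_{i=1}^n Z_{p_i}(q^{i-1})
=q^{\binom n2}\oint_\Gamma\!\cdots\!\oint_\Gamma\ \prod_{i<j}\frac{v_i-v_j}{v_i-qv_j}\ \prod_{i=1}^nG_{p_i}(v_i)\frac{dv_i}{2\pi\mathrm i\,v_i},\tag{3}
$$
*where $(\gamma;q)_n=\prod_{i=1}^n(1-\gamma q^{i-1})$. In particular, the left side does not depend on $\lambda_0$.*

Borodin's theorem is the case $y_1=\dots=y_n$. The change of notation is written out in Section 6.

Denote the left side of (3) by $E(p_1,\dots,p_n)$ and the right side by $I(p_1,\dots,p_n)$. Both equal $1$ for $n=0$. The proof only ever decreases coordinates, so we keep $\Gamma$ fixed throughout.

## 3. Four rules

Let $\phi$ be a function on faces and let $p=(x,y)$ with $x,y\ge1$. Put $\sigma=\sigma_x$ and $\theta=u_y/c_x=e^{2\pi\mathrm i\zeta}\ne1$, and define
$$
L\phi(p)=\bigl[(1-\theta)\phi(p)-(1-q\theta)\phi(p^\downarrow)\bigr]-\bigl[(\sigma-\theta)\phi(p^\leftarrow)-(\sigma-q\theta)\phi(p^\swarrow)\bigr].\tag{4}
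$$

Consider the following rules for a function $\Phi$ on ordered tuples. Each rule is required only when all the tuples appearing in it are ordered.

- **(R1)** If $y_1=0$, then $\Phi(p_1,\dots,p_n)=0$.
- **(R2)** If $x_n=0$, then $\Phi(p_1,\dots,p_n)=(q^{y_n}-q^{n-1})\,\Phi(p_1,\dots,p_{n-1})$.
- **(R3)** If two consecutive entries equal $p$, then
$$\Phi(\dots,p,p,\dots)=(1+q)\,\Phi(\dots,p^\downarrow,p,\dots)-q\,\Phi(\dots,p^\downarrow,p^\downarrow,\dots).$$
- **(R4)** Suppose that $x_l,y_l\ge1$, that $y_i<y_l$ for all $i<l$, and that $x_i<x_l$ for all $i>l$. Then $L\phi(p_l)=0$, where $\phi$ is $\Phi$ as a function of its $l$-th argument.

None of these rules involves $\lambda_0$.

**Lemma 1.** *The rules (R1)–(R4) and the value $\Phi(\varnothing)=1$ determine $\Phi$.*

*Proof.* We use induction on $n+\sum_i(x_i+y_i)$. If $y_1=0$ or $x_n=0$, apply (R1) or (R2).

Otherwise all coordinates are positive. Let $p$ be the highest face of the tuple in column $x_1$, and let $l$ be the first index with $p_l=p$. Then $y_i<y_l$ for all $i<l$. If $l<n$ and $p_{l+1}=p$, apply (R3) at positions $l,l+1$. If not, then $x_i<x_l$ for all $i>l$, so we may apply (R4) and divide by $1-\theta$. In both cases $\Phi(p_1,\dots,p_n)$ is expressed through ordered tuples with a smaller sum of coordinates. ∎

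It remains to check that $I$ and $E$ both satisfy the rules.

## 4. The integral satisfies the rules

**(R1).** If $y_1=0$, the integrand is holomorphic in $v_1\in\Delta$, so $I=0$.

**(R2).** Let $x_n=0$. Fix pairwise distinct $v_1,\dots,v_{n-1}\in\Gamma$, which excludes only a null set. The part of the integrand that depends on $v=v_n$ is
$$R(v)=\frac1v\prod_{j<n}\frac{v_j-v}{v_j-qv}\ \prod_{r\le y_n}\frac{1-qu_rv}{1-u_rv}.$$
Expanding the contour to a large circle gives
$$\oint_\Gamma R(v)\frac{dv}{2\pi\mathrm i}=q^{y_n-(n-1)}-1-\sum_{i<n}\operatorname*{Res}_{v=v_i/q}R(v),$$
where the first two terms come from $\infty$ and $0$. The remaining residues are
$$\operatorname*{Res}_{v=v_i/q}R(v)=(q^{-1}-1)\prod_{j<n,\ j\ne i}\frac{v_j-v_i/q}{v_j-v_i}\ \prod_{r\le y_n}\frac{1-u_rv_i}{1-u_rv_i/q}.$$

Multiply such a residue by the rest of the integrand. The denominators $v_j-v_i$ cancel against the numerator of the product over pairs in (3). The factors $1-u_rv_i$ cancel all poles of $G_{p_i}(v_i)$ in $\Delta$, because $y_i\le y_n$. The new poles $v_i=q/u_r$ lie outside $\Delta$. So the product is holomorphic in $v_i\in\Delta$ and integrates to zero.

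Since $q^{\binom n2}=q^{n-1}q^{\binom{n-1}2}$, the terms from $\infty$ and $0$ give (R2).

**(R3).** For this rule and the next, write $p=(x,y)$ and
$$X(v)=\frac{1-\sigma_xc_xv}{1-c_xv},\qquad Y(v)=\frac{1-qu_yv}{1-u_yv}.$$
Let $v,v'$ be the consecutive integration variables attached to the two copies of $p$. We have $G_p=YG_{p^\downarrow}$ and
$$Y(v)Y(v')-(1+q)Y(v')+q=\frac{(1-q)\,u_y\,(v-qv')}{(1-u_yv)(1-u_yv')}.$$
In the difference of the two sides of (R3), the denominator $v-qv'$ therefore cancels. The remaining integrand is $v-v'$ times a symmetric function of $v,v'$. Both variables run over $\Gamma$, so the integral is zero.

**(R4).** We have $X-1=c_xv\,(X-\sigma)$ and $Y-1=u_yv\,(Y-q)$. Hence, with $L$ acting on the index $p$,
$$LG_p(v)=G_{p^\swarrow}(v)\bigl[(X-\sigma)(Y-1)-\theta(X-1)(Y-q)\bigr]=0.\tag{5}$$
Rule (R4) follows by linearity of the integral.

## 5. The expectation satisfies the rules

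**(R1).** If $y_1=0$, then $a_{p_1}=\gamma$, so $Z_{p_1}(1)=0$.

**(R2).** If $x_n=0$, then $a_{p_n}=\gamma q^{y_n}$ and $b_{p_n}=1$. Thus
$$Z_{p_n}(q^{n-1})=(q^{y_n}-q^{n-1})(1-\gamma q^{n-1}),$$
and the second factor cancels the last factor of $(\gamma;q)_n$.

**(R3).** If the two copies of $p$ are at positions $l,l+1$, apply the following lemma with $t=q^{l-1}$.

**Lemma 2.** *In every configuration, and for every face $p=(x,y)$ with $y\ge1$,*
$$Z_p(t)Z_p(qt)-(1+q)\,Z_{p^\downarrow}(t)Z_p(qt)+q\,Z_{p^\downarrow}(t)Z_{p^\downarrow}(qt)=0.$$

*Proof.* Expression (2) is symmetric in $a_p,b_p$. By $(\ast)$ we may therefore assume that the pair is $(a,b)$ at $p^\downarrow$ and $(qa,b)$ at $p$. With $s=\gamma t$, the left side equals
$$\gamma^{-2}q\,(a-s)(b-s)(b-qs)\,\bigl[(qa-s)-(1+q)(a-s)+(a-qs)\bigr],$$
and the bracket is zero. ∎

**(R4).** This is the only step that uses the specific form of the weights.

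**Lemma 3.** *Fix the heights at $p^\downarrow,p^\leftarrow,p^\swarrow$, and average over $H(p)$ with the weights (1). Then $L\mathcal O(p)$ has mean zero, and so does $LZ_p(t)$ for every $t$.*

*Proof.* Let $(a,b)$ be the pair at $p^\downarrow$. The pair at $p^\swarrow$ is then $(q^ka,\ q^{-k}b/\sigma)$. Put
$$(M,S,\rho)=\begin{cases}(b,\ a,\ q^{-k}),&\delta=0,\\ (a,\ b,\ \sigma q^k),&\delta=1.\end{cases}$$
In both cases $e^{2\pi\mathrm i\mu}=S/M$ and $e^{2\pi\mathrm i\kappa}=\rho$. Substituting
$$f(s)=\tfrac{\mathrm i}2\,e^{-\pi\mathrm is}\,(1-e^{2\pi\mathrm is})\tag{6}$$
into (1), we get
$$W_{\delta,1-\delta}=\frac{(1-\rho)(M-\theta S/\rho)}{(1-\theta)(M-S)}.\tag{7}$$

By $(\ast)$, the values of $\mathcal O$ on the four faces are
$$
\begin{aligned}
\mathcal O(p^\leftarrow)&=q\rho M/\sigma+S/\rho,&\qquad \mathcal O(p)&=\begin{cases}qM+S,&\delta'=\delta,\\ M+qS,&\delta'\ne\delta,\end{cases}\\
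\mathcal O(p^\swarrow)&=\rho M/\sigma+S/\rho,& \mathcal O(p^\downarrow)&=M+S.
\end{aligned}
$$
Take $\phi=\mathcal O$ in (4). The second bracket equals $(q-1)(\rho M+\theta S/\rho)$. The first bracket equals $(q-1)(M+\theta S)$ if $\delta'=\delta$, and $(q-1)(S+\theta M)$ otherwise. By (7), its mean is $q-1$ times
$$
\begin{aligned}
M+\theta S-W_{\delta,1-\delta}\,(1-\theta)(M-S)&=M+\theta S-(1-\rho)(M-\theta S/\rho)\\
&=\rho M+\theta S/\rho .
\end{aligned}
$$
So $L\mathcal O(p)$ has mean zero.

Finally, (2) can be written as $Z_p(t)=G_p(\infty)+\gamma t^2G_p(0)-t\,\mathcal O(p)$. By (5), $L$ annihilates the first two terms. ∎

Now assume the hypotheses of (R4), and compute all four expectations on the smallest diagram containing $p_1,\dots,p_n$. Every $p_i$ with $i\ne l$ lies in a lower row than $p_l$ or in a column to its left. So $p_l$ is an outer corner of the diagram, and $H(p_l)$ enters only the factor $Z_{p_l}(q^{l-1})$ and the weight of its own step. Summing over $H(p_l)$ first and applying Lemma 3 gives (R4).

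Thus $E$ and $I$ both satisfy (R1)–(R4). By Lemma 1 they are equal, which proves the theorem. ∎

**Remark.** For $q\ne1$, the proof of Lemma 3 can be read backwards. Borodin's weights are the only weights adding up to $1$ for which $L\mathcal O(p)$ has mean zero.

## 6. The formulation in [1]

**The trigonometric integral.** Given $y\ge1$ and $\mathsf x_1\ge\dots\ge\mathsf x_n\ge1$, take $p_i=(\mathsf x_i-1,y)$, and write $\Lambda_{[1,\mathsf x)}=\Lambda_1+\dots+\Lambda_{\mathsf x-1}$. By (2),
$$Z_{p_i}(q^{i-1})=q^{\,y-\Lambda_{[1,\mathsf x_i)}}+e^{2\pi\mathrm i\lambda_0}q^{2(i-1)}-q^{i-1}\mathcal O(p_i).$$
So the left side of (3) is the left side of [1, Theorem 1.1].

On the right side put $v_i=e^{2\pi\mathrm i\tau_i}$, so that $dv_i/(2\pi\mathrm iv_i)=d\tau_i$. By (6),
$$
\begin{gathered}
q\,\frac{v_i-v_j}{v_i-qv_j}=e^{-2\pi\mathrm i\eta}\frac{f(\tau_i-\tau_j)}{f(\tau_i-\tau_j+2\eta)},\qquad
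\frac{1-qu_rv_i}{1-u_rv_i}=e^{-2\pi\mathrm i\eta}\frac{f(\tau_i-w_r-2\eta)}{f(\tau_i-w_r)},\\
\frac{1-\sigma_rc_rv_i}{1-c_rv_i}=e^{2\pi\mathrm i\eta\Lambda_r}\frac{f(\tau_i-z_r-(1-\Lambda_r)\eta)}{f(\tau_i-z_r-(1+\Lambda_r)\eta)}.
\end{gathered}
$$
Hence the right side of (3) equals
$$
\begin{aligned}
&e^{-2\pi\mathrm i\eta\left(\binom n2+ny-\sum_i\Lambda_{[1,\mathsf x_i)}\right)}\oint\!\cdots\!\oint\ \prod_{i<j}\frac{f(\tau_i-\tau_j)}{f(\tau_i-\tau_j+2\eta)}\\
&\qquad\times\prod_{i=1}^n\left(\prod_{r=1}^{\mathsf x_i-1}\frac{f(\tau_i-z_r-(1-\Lambda_r)\eta)}{f(\tau_i-z_r-(1+\Lambda_r)\eta)}\ \prod_{r=1}^y\frac{f(\tau_i-w_r-2\eta)}{f(\tau_i-w_r)}\right)d\tau_i,
\end{aligned}
$$
with small positive loops around the points $w_r\in\mathbb C/\mathbb Z$. This is the right side of [1, Theorem 1.1].

**Resonant parameters.** Suppose that $u_r=qu_s$ for some $r,s$, so that no single contour $\Gamma$ is available. Then (3) holds with the integral read as the sum of iterated residues at the points $u_r^{-1}$, taken in the order $v_1,\dots,v_n$.

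Indeed, this sum is the integral in which $v_j$ runs over circles of radius $\varepsilon_j$ around those points, with $\varepsilon_1\ll\dots\ll\varepsilon_n\ll1$. With these contours fixed, both sides are continuous in the parameters, so it suffices to consider nearby non-resonant values. For such values, shrink the contours of $v_1,\dots,v_n$ to $\Gamma$, in that order. The only poles crossed are $v_j=v_i/q$ with $i<j$. Since $y_i\le y_j$, they contribute zero by the cancellations used for (R2) in Section 4.

**The six vertex limit.** Let $\lambda_0\to-\mathrm i\infty$, so that $\gamma\to\infty$. By (7),
$$W_{01}\to\frac{\theta(q^k-1)}{1-\theta},\qquad W_{10}\to\frac{1-\sigma q^k}{1-\theta}.$$
These are the weights of the stochastic higher spin six vertex model. Also $Z_p(t)/(1-\gamma t)\to q^{H(p)}-t$. The expectation is a finite sum, and the right side of (3) does not depend on $\gamma$. Therefore
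$$
\frac1{(\gamma;q)_n}\,\mathbb E\prod_{i=1}^nZ_{p_i}(q^{i-1})=\mathbb E_{\text{six vertex}}\prod_{i=1}^n\bigl(q^{H(p_i)}-q^{i-1}\bigr)
$$
for every ordered tuple. For points on one row, this is the remaining assertion of [1, Theorem 10.1].

## References

[1] A. Borodin, *Symmetric elliptic functions, IRF models, and dynamic exclusion processes*, J. Eur. Math. Soc. 22 (2020); arXiv:1701.05239. Numbering refers to the arXiv version.

[2] A. Aggarwal, *Dynamical stochastic higher spin vertex models*, arXiv:1704.02499.

[3] A. Borodin, A. Bufetov and M. Wheeler, *Between the stochastic six vertex model and Hall–Littlewood processes*, arXiv:1611.09486.

[4] A. Borodin and I. Corwin, *Dynamic ASEP, duality and continuous $q^{-1}$-Hermite polynomials*, arXiv:1705.01980.

[5] A. Borodin, I. Corwin and T. Sasamoto, *From duality to determinants for $q$-TASEP and ASEP*, Ann. Probab. 42 (2014).

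[6] A. Borodin and V. Gorin, *A stochastic telegraph equation from the six-vertex model*, arXiv:1803.09137.

[7] A. Borodin and L. Petrov, *Higher spin six vertex model and symmetric rational functions*, arXiv:1601.05770.

[8] A. Bufetov and S. Korotkikh, *Observables of stochastic colored vertex models and local relation*, arXiv:2011.11426.

[9] W. Groenevelt and C. Wagenaar, *A generalized dynamic asymmetric exclusion process: orthogonal dualities and degenerations*, J. Phys. A 57 (2024).

[10] J. Kuan and Z. Zhou, *Orthogonal dualities of dynamic stochastic higher spin vertex models, using the Drinfeld twister*, arXiv:2305.17602.

[11] Y. Lin, *The stochastic telegraph equation limit of the stochastic higher spin six vertex model*, arXiv:2005.00620.

[12] D. Orr and L. Petrov, *Stochastic higher spin six vertex model and $q$-TASEPs*, arXiv:1610.10080.
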